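\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Ps}{\vec{\Psi}}
\newcommand{\Ph}{\vec{\Phi}}
\newcommand{\n}{\vec{n}}
\newcommand{\w}{\vec{w}}
\newcommand{\vb}{\vec{b}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\dvol}{\,d\mathrm{vol}}
\newcommand{\Sob}{\mathrm{W}^{2,2}}
\newcommand{\Lip}{\mathrm{W}^{1,\infty}}

\title{Morse index of Willmore spheres in $S^3$ by a cut-off argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

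\begin{abstract}
Michelat proved that a Willmore sphere in $S^3$ of energy $4\pi m$ has Morse index at most $m$. We deduce this from Bryant's classification with no formula for the second variation and without the Li--Yau inequality. Away from $m$ points the sphere is a conformal image of a minimal surface of $\R^3$, so it is stable under variations supported away from these points, and such variations are dense in a subspace of codimension $m$. The same argument gives the sharp bound $m-3$ when $m\geq 2$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Definitions and statement of main results}

A minimal surface of $\R^3$ has zero Willmore energy, which no variation can decrease. If it becomes unstable when an inversion closes it up, the finitely many added points must be responsible. In this paper we turn this observation into a bound for the index of Willmore spheres.

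Let $\Sigma$ be a closed, connected, oriented surface. The Willmore energy of an immersion $\Ps$ of $\Sigma$ into $S^3$, respectively into $\R^3$, is
\[
\W(\Ps)=\int_\Sigma\big(1+H_{\Ps}^2\big)\dvol_{\Ps},
\qquad\text{respectively}\qquad
W(\Ps)=\int_\Sigma H_{\Ps}^2\dvol_{\Ps},
\]
where $H_{\Ps}$ is the average of the principal curvatures. A critical point is called a Willmore immersion, or a Willmore sphere if $\Sigma=S^2$. As in \cite{Mic16}, Willmore immersions are smooth and unbranched.

\begin{definition}
The index of a Willmore immersion $\Ps$ is the supremum of the dimensions of the linear spaces of $\Sob\cap\Lip$ vector fields along $\Ps$ on which the second derivative of the energy is negative definite.
\end{definition}

Our main purpose is to give a simpler proof of the following theorem of Alexis Michelat \cite{Mic16}.

\begin{theorem}\label{main}
If $\Ps:S^2\to S^3$ is a Willmore sphere and $\W(\Ps)=4\pi m$, then
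\[
\Ind_{\W}(\Ps)\leq m.
\]
\end{theorem}

Like the earlier proofs, ours starts from the classification of Robert Bryant \cite{Bry84}, by which $\Ps$ comes from a minimal surface with $m$ ends. It then follows Michelat's plan, which is to show that the second derivative is non-negative on variations vanishing at the ends. The difficulty lies in this second step. In \cite{Mic16} it is carried out by computing the second variations of the mean and Gauss curvatures and expanding a boundary term at each end. The simplest earlier proof known to us is due to Jonas Hirsch and Elena M\"ader-Baumdicker \cite[Section 2]{HM19}. They note that such variations preserve a point of multiplicity $m$, and conclude in a few lines from the inequality of Peter Li and Shing-Tung Yau \cite{LY82}.

The Li--Yau inequality is itself proved by an asymptotic analysis of an arbitrary immersion at its multiple point. Our simplification is to remove this second geometric theorem. We only compare $\Ps$ with immersions that \emph{coincide} with it near the ends, so that there is no boundary term or density to evaluate. An ordinary cut-off and the Cauchy--Schwarz inequality do the rest.

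The argument also gives the sharp bound, in any genus.

\begin{theorem}\label{sharp}
Let $\Ps:\Sigma\to\R^3$ be a Willmore immersion with unit normal $\n$. Assume that $\Ps^{-1}(0)=\{p_1,\dots,p_m\}$ has $m\geq2$ points, and that $\Ps/|\Ps|^2$ is minimal away from them. Then $\n(p_1),\dots,\n(p_m)$ span $\R^3$, and
\[
\Ind_W(\Ps)\leq m-3.
\]
In particular, the bound in Theorem \ref{main} improves to $m-3$ when $m\geq 2$.
\end{theorem}

For spheres, the bound $m-3$ was proposed in \cite{Mic16}. Translations were used in \cite{HM19} to obtain the bound $m-d$, where $d$ is the dimension of the span of the normals. That paper also shows that equality holds for spheres, and conjectures that $d=3$ in every genus. Hirsch, Rob Kusner and M\"ader-Baumdicker \cite{HKM24} proved that $d=3$ for spheres and projective planes, by deforming the minimal surface under $SO(3,\mathbb{C})$ and using the semicontinuity of the index. We need neither tool, and we do not know of an earlier proof in higher genus. We do not reprove the lower bound on the index.

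\subsection{Organisation of the paper}

Section \ref{second} recalls the formal properties of the second derivative and proves two lemmas. Both are classical in substance, and our contribution is to combine them. The first is the usual reason why inverted minimal surfaces are Willmore (see \cite{Bla29}). The second is an elementary case of the approximation theorems of \cite[Chapter 9]{AH96}. It reflects the failure of the embedding of $\Sob$ in $C^1$, which Michelat used in \cite{Mic19} to see that his boundary term only involves the values of the variation at the ends.

In Section \ref{estimate} we state Bryant's theorem and prove Theorem \ref{main}. The last subsection concerns only Theorem \ref{sharp}.

\section{Second variation of the Willmore functional}\label{second}

\subsection{Definitions and notations}

Let $\Ps:\Sigma\to\R^3$ be a Willmore immersion with unit normal $\n$. The integrand of $W$ is quadratic in the second derivatives of the immersion, with coefficients depending smoothly on the first derivatives. Hence
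\[
D^2W(\Ps)[\w,\w]=\frac{d^2}{dt^2}W(\Ps+t\w)_{|t=0}
\]
is the integral of a quadratic form in $(\nabla\w,\nabla^2\w)$ with smooth coefficients, and it extends continuously to $\Sob(\Sigma,\R^3)$. In particular
\[
Q(v)=D^2W(\Ps)[v\n,v\n]
\]
is a continuous quadratic form on $\Sob(\Sigma)$. Reparametrisations and translations of $\Ps$ are again critical points, so tangent fields and constant fields lie in the kernel of $D^2W(\Ps)$. Thus
\begin{equation}\label{kernel}
D^2W(\Ps)[\w,\w]=Q(\w\cdot\n),\qquad Q(v+\vb\cdot\n)=Q(v)\quad\text{for all }\vb\in\R^3.
\end{equation}
By the first identity, $\Ind_W(\Ps)\leq k$ as soon as $Q\geq0$ on a subspace of codimension $k$ of $\Sob(\Sigma)$.

The set $P=\Ps^{-1}(0)$ is finite, because $\Ps$ is an immersion of a compact surface. As $\Sob(\Sigma)$ embeds in $C^0(\Sigma)$, the subspace
\[
F=\{v\in\Sob(\Sigma):v=0\text{ on }P\}
\]
is closed and has codimension $\#P$. Finally, we write $i(x)=x/|x|^2$, and $\Ph=i\circ\Ps$ on $\Sigma\setminus P$. We denote the Gauss curvature by $K$, and recall that the density $(H^2-K)\dvol$ is pointwise invariant under conformal maps of $\R^3\cup\{\infty\}$ \cite{Bla29}.

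\subsection{Variations supported away from the ends}

\begin{lemma}\label{local}
If $\Ph$ is minimal, then $Q(v)\geq0$ for all $v\in C_c^\infty(\Sigma\setminus P)$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the complement of small open discs around the points of $P$, chosen so that $v$ is supported in the interior of $\Omega$. For small $t$, both $\Ps_t=\Ps+tv\n$ and $\Ph_t=i\circ\Ps_t$ are immersions of $\Omega$, and conformal invariance gives
\[
\int_\Omega\big(H_{\Ps_t}^2-K_{\Ps_t}\big)\dvol_{\Ps_t}
=\int_\Omega\big(H_{\Ph_t}^2-K_{\Ph_t}\big)\dvol_{\Ph_t}.
\]
Neither immersion depends on $t$ near $\partial\Omega$. By the Gauss--Bonnet theorem, the two integrals of $K$ are therefore independent of $t$. Since $\Ps_t=\Ps$ outside $\Omega$ and $H_{\Ph}=0$, we obtain
\begin{equation}\label{excess}
W(\Ps_t)-W(\Ps)=\int_\Omega H_{\Ph_t}^2\dvol_{\Ph_t}\geq0.
\end{equation}
So $t\mapsto W(\Ps_t)$ has a minimum at $t=0$.
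\end{proof}

\subsection{Variations vanishing at the ends}

\begin{lemma}\label{dense}
The space $C_c^\infty(\Sigma\setminus P)$ is dense in $F$.
\end{lemma}

\begin{proof}
Smooth functions vanishing on $P$ are dense in $F$: approximate by smooth functions, and correct their values on $P$, which tend to $0$, with fixed bump functions. It is therefore enough to show that if $f\in\Sob(\Sigma)$ is orthogonal to $C_c^\infty(\Sigma\setminus P)$, then it is orthogonal to every smooth $v$ vanishing on $P$.

Let $U_\varepsilon$ be the union of the discs of radius $\varepsilon$ centred on $P$. Take $\chi_\varepsilon\in C_c^\infty(U_\varepsilon)$ equal to $1$ near $P$, with $|\nabla^k\chi_\varepsilon|\leq C\varepsilon^{-k}$ for $k=0,1,2$. As $|v|\leq C\varepsilon$ on $U_\varepsilon$, the function $\chi_\varepsilon v$ and its first two derivatives are $O(\varepsilon^{-1})$. The area of $U_\varepsilon$ is $O(\varepsilon^2)$, so $\chi_\varepsilon v$ stays bounded in $\Sob(\Sigma)$. Since $v-\chi_\varepsilon v\in C_c^\infty(\Sigma\setminus P)$, the Cauchy--Schwarz inequality on $U_\varepsilon$ gives
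\[
|\langle f,v\rangle_{\Sob}|=|\langle f,\chi_\varepsilon v\rangle_{\Sob}|
\leq C\,\Vert f\Vert_{\Sob(U_\varepsilon)}\underset{\varepsilon\to0}{\longrightarrow}0.\qedhere
\]
\end{proof}

\section{Index estimate}\label{estimate}

\subsection{Bryant's classification}

We use the following part of the classification (it is also recalled in the introduction of \cite{HKM24}).

\begin{theorem}[Bryant \cite{Bry84}]\label{bryant}
Let $\Ps:S^2\to\R^3$ be a Willmore immersion. After a translation, $i\circ\Ps$ is minimal on the complement of $P=\Ps^{-1}(0)$, and $W(\Ps)=4\pi\,\#P$.
\end{theorem}

The last equality is the quantization of the energy, which makes $m$ an integer in Theorem \ref{main}. The round sphere is included, with the origin placed at any of its points.

\subsection{Proof of main theorem \ref{main}}

\begin{proof}
Project stereographically from a point outside the image of $\Ps$. This conformal map preserves the energy of $\Ps$ and of all nearby immersions, hence also the index. We may thus assume that $\Ps$ is as in Theorem \ref{bryant}, with $\#P=m$. By Lemma \ref{local}, $Q\geq0$ on $C_c^\infty(S^2\setminus P)$. By Lemma \ref{dense} and the continuity of $Q$, we have $Q\geq0$ on $F$. As $F$ has codimension $m$, the index is at most $m$.
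\end{proof}

\begin{rem}
The genus enters only through Theorem \ref{bryant}. For any $\Sigma$, if $i\circ\Ps$ is minimal, then $Q\geq0$ on $F$ and $\Ind_W(\Ps)\leq\#P$.
\end{rem}

\subsection{Translations and the sharp bound}

We now keep the right-hand side of \eqref{excess} instead of discarding it.

\begin{proof}[Proof of Theorem \ref{sharp}]
We recall the standard formulas for a unit normal and the corresponding mean curvature of the inversion $\Ph$ of any immersion $\Ps$, with the sign convention $\Delta\Ps=2H_{\Ps}\,\n$:
\begin{equation}\label{inversion}
\vec N=\n-2\,\frac{\Ps\cdot\n}{|\Ps|^2}\,\Ps,\qquad
H_{\Ph}=|\Ps|^2H_{\Ps}+2\,\Ps\cdot\n.
\end{equation}
On $\Sigma\setminus P$, define
\[
L\w=\frac{d}{dt}\Big(H_{i\circ(\Ps+t\w)}\Big)_{|t=0}.
\]
This is a linear differential operator of order two with smooth coefficients. It annihilates tangent fields, since $L(d\Ps(\xi))=dH_{\Ph}(\xi)=0$. A translation changes neither $\n$ nor $H_{\Ps}$. So for $\vb\in\R^3$, formulas \eqref{inversion} and $H_{\Ph}=0$ give
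\begin{equation}\label{translation}
L\big((\vb\cdot\n)\n\big)=L\vb=2\,\vb\cdot\big(H_{\Ps}\Ps+\n\big)=2\,\vb\cdot\vec N.
\end{equation}

Differentiating \eqref{excess} twice, we get $Q(v)=2\int_{\Sigma\setminus P}(L(v\n))^2\dvol_{\Ph}$ for $v\in C_c^\infty(\Sigma\setminus P)$. Hence, for each compact set $A\subset\Sigma\setminus P$,
\begin{equation}\label{lower}
Q(v)\geq2\int_A\big(L(v\n)\big)^2\dvol_{\Ph}.
\end{equation}
Both sides are continuous on $\Sob(\Sigma)$, so Lemma \ref{dense} extends \eqref{lower} to all $v\in F$.

Suppose that some $\vb\neq0$ is orthogonal to $\n(p_1),\dots,\n(p_m)$. Then $\vb\cdot\n\in F$, and $Q(\vb\cdot\n)=0$ by \eqref{kernel}. Now \eqref{translation} and \eqref{lower} force $\vb\cdot\vec N=0$ on $\Sigma\setminus P$. The Gauss map of $\Ph$ thus takes values in a circle, so $K_{\Ph}=0=H_{\Ph}$. It follows that $\Ph$, and hence $\Ps$, is totally umbilic. Then $\Ps$ is a covering of a round sphere, so it is injective, which contradicts $m\geq2$.

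The normals therefore span $\R^3$. Equivalently, $T=\{\vb\cdot\n:\vb\in\R^3\}$ has dimension $3$ and $T\cap F=\{0\}$. By \eqref{kernel} and \eqref{lower}, $Q\geq0$ on $F\oplus T$, which has codimension $m-3$. The statement about spheres in $S^3$ follows from Theorem \ref{bryant} as before.
\end{proof}

\end{document}
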